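\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optdet}{\mathrm{OPT}^{\mathrm{det}}}
\newcommand{\brev}{\mathrm{BRev}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pspace}{\mathsf{PSPACE}}

\title{Dynamic Mechanism Design for a Markov Buyer:\\ Efficient Truthful Mechanisms Cannot Beat Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
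A seller offers one item per period to a single buyer, whose private values are driven by a known Markov chain that the seller cannot influence.
Efficient algorithms for this basic problem are known when the horizon is constant and when values are independent over time.
We determine how well it can be approximated in general.

If the buyer has $k$ possible initial types, a posted price for the bundle of all items earns a $1/k$ fraction of the optimal revenue.
We prove that this is the best guarantee that can be obtained efficiently.
It is $\pspace$-hard to tell whether the bundle price is exactly optimal, or whether a deterministic, ex-post individually rational mechanism earns $k-\eps$ times as much.
In particular, no constant-factor approximation exists unless $\mathsf{P}=\pspace$.
The threshold remains $k$ when the values themselves form a time-homogeneous Markov chain with full support that is ordered by first-order stochastic dominance.
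Finally, we show that this barrier is specific to truthful mechanisms.
For every horizon, a non-truthful mechanism running in polynomial time earns the optimal revenue, up to an exponentially small error, from any buyer who best responds.
\end{abstract}

\section{Introduction}

A freight carrier is negotiating a one-year contract with a manufacturer.
The carrier has one slot to offer each day.
What the slot is worth depends on the manufacturer's order book, which the carrier cannot see, and which changes from day to day according to known probabilities.
The simplest contract names one price for all the slots.
However, a price low enough to attract a manufacturer with poor prospects leaves a large rent to one with good prospects.

Dynamic mechanism design suggests a remedy.
The carrier can ask for daily reports, and attach the low price to terms that suit the way a weak order book tends to evolve.
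A strong manufacturer who accepts these terms must keep up the pretense for a year, and may end up with the wrong slots.
When this works, the carrier can earn many times more than it could with a single price.
The difficulty is to find out when it works.

This problem of selling to a \emph{Markov buyer} is the standard model of the field.
The economic theory \cite{bb,cl,battaglini,kln,pst} solves it when local incentive constraints suffice, but Battaglini and Lamba \cite{bl} show that this approach generically fails when types are persistent and interaction is frequent.
On the algorithmic side, linear programs solve the problem in time exponential in the horizon \cite{pppr,zc}, and there are approximation schemes for values that are independent over time \cite{adh,mptz}.
Zhang and Conitzer \cite{zc} also prove that long horizons are $\mathsf{NP}$-hard to approximate within $7/8+\eps$ in unstructured environments.
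Their reduction embeds a partially observable planning problem, in which the principal's actions move the state and the principal's payoff depends on it.
Our carrier has no such planning problem: it cannot move the state, it cares only about payments, and the efficient allocation is to hand over every slot.
So the following question has remained open:

\medskip
\begin{framed}
\centering
\em Over a long horizon, how much of the optimal revenue from a Markov buyer\\ can an efficient mechanism obtain?
\end{framed}

\subsection{Our Results}

Suppose the buyer has $k$ possible initial types, whose expected total values differ by a factor of at most $\rho$.
The best bundle price approximates the optimal revenue within $\min\{k, 1+\ln\rho\}$.
Our main result (Section~\ref{sec:general}) says that neither bound can be improved.
\begin{itemize}
\item {\bf All or nothing}: it is $\pspace$-hard to distinguish buyers for whom a bundle price is optimal from buyers whose surplus can be extracted almost entirely.
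\item {\bf Tight inapproximability}: for all fixed $k\ge2$, $\rho>1$ and $\eps>0$, it is $\pspace$-hard to approximate the optimal revenue within $k-\eps$, or within $1+\ln\rho-\eps$.
When $k$ is unrestricted, it is hard to approximate within a fixed power of the number of states.
\end{itemize}
The lower bounds hold for deterministic and for randomized mechanisms, under each of the usual participation constraints from interim to ex post.

In Section~\ref{sec:myopic}, we impose standard assumptions from the economic literature.
The state is the current value, the transition matrix is positive and does not depend on time, and a higher value today makes tomorrow's value stochastically higher.
We show that the threshold is still exactly $k$.
These instances use exponentially large values and exponentially small probabilities, written with polynomially many bits.
In Section~\ref{sec:general}, by contrast, the values are bounded by a constant when $k$ and $\eps$ are fixed.

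In Section~\ref{sec:indirect}, we drop truthfulness.
We give a polynomial-time indirect mechanism that is optimal up to an exponentially small error, for every horizon.
It applies even with arbitrary actions and action-dependent transitions.
So for a computationally bounded seller, appealing to the revelation principle can cost a factor of $k$.
The mechanism moves the hard computation to the buyer, and its guarantee relies on the usual assumption that the buyer best responds.

The lower bounds rest on three constructions.
The first encodes a quantified Boolean formula in the question of whether one Markov chain can imitate another online.
The second amplifies a small probability of failed imitation into the loss of almost all value.
The third is a change of measure that makes the chains stochastically monotone while nearly preserving the value of every imitation.

\subsection{Further Related Work}

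\paragraph{Dynamic auctions.}
Papadimitriou, Pierrakos, Psomas and Rubinstein \cite{pppr} show that exactly optimal \emph{deterministic} mechanisms are $\mathsf{NP}$-hard to find with two correlated periods.
That hardness disappears under randomization, since their linear program is polynomial in the number of value sequences.
Liu and Psomas \cite{lp} obtain a constant approximation when the marginals have monotone hazard rate, and it is remarked in \cite{pppr} that none is known for general correlated values.
We are not aware of an earlier hardness result for randomized mechanisms facing a Markov buyer.
General principal-agent models inherit $\pspace$-hardness from partially observable Markov decision processes \cite{pt,gmmr}, through the two features that our model lacks.

\paragraph{Static mechanism design.}
Exact revenue maximization is $\#\mathsf{P}$-hard for one additive buyer with independent items \cite{ddt}.
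Polynomial inapproximability is known for buyers with combinatorial valuations \cite{cdw,cw}.
As in those reductions, we use a sequence of rescaled types and make it hard to separate consecutive ones.
Our buyer is additive, so the hardness has to come from the way information arrives.
Conitzer and Sandholm \cite{cs} showed, in static examples, that non-truthful mechanisms can move a hard computation to the agent; see also rational proofs \cite{am}.
Section~\ref{sec:indirect} combines their idea with $\mathsf{IP}=\pspace$ \cite{shamir,shen}, vectors of promised utilities \cite{fp}, and the price-discounting argument attributed to Nisan \cite{bbhm,chk}.

\paragraph{Imitating stochastic processes.}
Testing the frequencies of reports \cite{js} and analyzing statistically undetectable deviations \cite{rahman} are familiar tools in mechanism design.
Online imitation is also known as causal coupling.
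Its two-sided version can be optimized by dynamic programming \cite{moulos}, while we need the one-sided version.
The closest hardness result we know is that of Fijalkow, Kiefer and Shirmohammadi \cite{fks}: it is undecidable whether a Markov decision process can exactly reproduce the traces of a Markov chain over an unbounded horizon.
Here we need two uncontrolled chains, a polynomial horizon, and a large gap.
Our amplification uses polynomial hashing in the style of message authentication \cite{wc}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Markov buyers.}
A Markov buyer consists of a horizon $T$, a finite state set $\cS$, an initial distribution $P_0$, transition matrices $P_t(s,s')$, and values $v_t(s)\ge0$.
The horizon is written in unary, and all other numbers are rationals written in binary.
In period $t$ the buyer privately observes $s_t$, and item $t$ is worth $v_t(s_t)$.
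The buyer's utility is the total value of the items received minus the total payment.
The seller maximizes expected revenue.
This is the special case of the model of \cite{zc} with two actions, transitions that ignore the action, and a principal who values only payments.

A \emph{type} is an initial state of positive probability, and $k$ is the number of types.
Let $w(s)=\E[\sum_t v_t(s_t)\mid s_1=s]$.
The \emph{surplus} is $\sw=\E[w(s_1)]$, and the \emph{spread} $\rho$ is the ratio of the largest to the smallest $w(s)$ over types.

\paragraph{Mechanisms.}
In a direct mechanism the buyer reports a state in each period.
The reports so far and the past allocations determine a payment and the probability of allocating the current item.
The mechanism is \emph{incentive compatible} (IC), or truthful, if no reporting strategy gives a higher expected utility than truthful reporting.
This then holds for each type separately, and for randomized strategies too.
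An \emph{indirect} mechanism may exchange arbitrary messages with the buyer.

\paragraph{Individual rationality.}
We use three notions of individual rationality (IR) for a truthful buyer, in increasing order of strength.
\emph{Interim IR} requires every type to have nonnegative expected utility.
\emph{Dynamic IR} requires nonnegative expected onward utility after every history.
\emph{Ex-post IR} requires every period's payment to be at most the value received in that period.
(If participation is decided before the type is known, the seller simply charges $\sw$.)

Let $\opt$ be the optimal revenue of IC and interim IR mechanisms, with randomization and payments of either sign.
Let $\optdet\le\opt$ be the optimal revenue of deterministic, IC and ex-post IR mechanisms with nonnegative payments.
Our reductions bound $\opt$ from above and $\optdet$ from below, so they apply to every class in between.
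To approximate a quantity $x$ within a factor $c$ means to compute a number in $[x/c,x]$.

\paragraph{Bundling.}
Let $\brev$ be the best revenue from a take-it-or-leave-it price, offered in period $1$, for all $T$ items.
This mechanism is IC and dynamically IR, and the best price is one of the numbers $w(s)$.
The following bound is standard.
All proofs are in the appendices.

\begin{lemma}
\label{lem:bundle}
$\brev\le\opt\le\sw\le\min\{k,1+\ln\rho\}\cdot\brev$.
\end{lemma}

\paragraph{Chains and mimics.}
A \emph{chain} is a finite-horizon Markov chain whose states are divided into layers, one per period.
A \emph{path} is a sequence of states, starting in period $1$, that has positive probability.
A \emph{mimic of $X$ by $Y$} is a randomized procedure that watches $Y$ and, after seeing its $t$-th state, outputs a state in layer $t$ of $X$.
Its internal randomness is independent of $Y$, and it need not be efficient.
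It is \emph{faithful} if its output sequence has exactly the law of $X$.

\section{Hardness of Beating the Bundle: the General Case}
\label{sec:general}

We reduce from deciding whether a quantified Boolean formula $\Psi$ is true.

\begin{theorem}
\label{thm:main}
Given $\Psi$, an integer $k\ge2$, and rationals $H>1$ and $0<\eps\le1-1/H$, one can construct, in time polynomial in the input length, $k$ and $1/\eps$, a Markov buyer with $k$ types and spread $H^{k-1}$ such that
\[
\brev=1,\qquad \sw=1+(k-1)(1-1/H),
\]
and the following hold.
\begin{itemize}
\item If $\Psi$ is true, then $\opt=\brev$.
\item If $\Psi$ is false, then $\optdet\ge(1-\eps)\,\sw$.
\end{itemize}
On every path, the buyer's values sum to at most $H^{k-1}$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Fix $k\ge2$, $\rho>1$ and a sufficiently small $\eps>0$.
\begin{enumerate}
\item Both $\opt$ and $\optdet$ are $\pspace$-hard to approximate within $k-\eps$ for buyers with $k$ types, within $1+\ln\rho-\eps$ for buyers with spread at most $\rho$, and within $|\cS|^c$ in general, for some constant $c>0$.
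\item Unless $\mathsf{BPP}=\pspace$, no randomized polynomial-time procedure can, for every given buyer with $k$ types, execute online an IC and dynamically IR mechanism with nonnegative payments and revenue at least $\opt/(k-\eps)$.
\end{enumerate}
\end{corollary}

The bundle price meets all the requirements of the second item with ratio $k$.
The rest of this section describes the reduction.

\subsection{Hardness of Imitation}

\paragraph{Path games.}
A path game has $m$ rounds and a vertex set $\cV=\F_2^d$.
Let $G=\cV\times\F_2\times\cV$, an additive group of characteristic $2$, and write its elements as $e=(\tail(e),\bit(e),\head(e))$.
Each round $t$ has an index $j(t)\in\{1,\dots,t\}$ and two explicitly listed nonempty sets $E_t^0,E_t^1\subseteq G$, where the elements of $E_t^\beta$ have bit $\beta$.

Let $r_1,\dots,r_m\in\F_2$ be independent fair coins.
In round $t$, the player sees $r_1,\dots,r_t$ and chooses a move $e_t\in G$.
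The move is \emph{legal} if $e_t\in E_t^{r_{j(t)}}$.
It is \emph{connected} if $\tail(e_t)=\head(e_{t-1})$, where $e_0=0$.
The player wins if all moves are legal and connected.
The next lemma restates the interactive proof of Shamir and Shen \cite{shamir,shen}.

\begin{lemma}
\label{lem:game}
From $\Psi$ one can compute in polynomial time a path game, with $|G|$ polynomially bounded, that can be won with certainty if $\Psi$ is true, and with probability at most $1/2$ if $\Psi$ is false.
\end{lemma}

\paragraph{Two obstacles.}
We want a chain $Y$ that can imitate a chain $X$ only if this game can be won.
The first obstacle is that chains make no choices.
We let $Y$ draw a random pad $b_t$ and $X$ a random pad $c_t$, and interpret $b_t+c_t$ as a move.
A mimic can then choose any move without disturbing the law of $c_t$.
The second obstacle is that a chain of polynomial size cannot remember all the coins.
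We give $Y$ a hidden role, and let each of $m$ \emph{decoy} roles remember one coin.
Illegal moves will occur in $X$ with a fixed probability, and the decoys will be forced to use up all of it.

\paragraph{The chains.}
Let $N=|G|$ and $D=N(m+1)$, and let $\lambda_t^\beta$ be the uniform distribution on $E_t^\beta$.
Both chains have $m+1$ periods, and each state carries a \emph{label}.
At the start, $Y$ draws its role: \emph{player} with probability $1/D$, \emph{filler} with probability $(N-1)/D$, and \emph{decoy $t$} with probability $N/D$ for each $t\le m$.

Until it is audited, a chain plays round $t$ in period $t$.
It draws a fair coin $r_t$, which is its label, and an independent uniform pad in $G$.
The pad is called $b_t$ in $Y$ and $c_t$ in $X$, with $b_0=c_0=0$.
After playing round $t$, with probability $1/(m-t+1)$ the chain uses period $t+1$ for an \emph{audit} of round $t$.
The audit is a \emph{check} or an \emph{opening} with equal probability, and all later labels are blank.
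So exactly one of the $2m$ audits occurs, uniformly at random.
The label of an audit consists of its kind and the following content, which is $\bot$ in all cases not listed.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & Content in $Y$ & Content in $X$\\\hline
Check & $(\text{player},\ \tail(b_t)+\head(b_{t-1}))$ & $(\text{player},\ \tail(c_t)+\head(c_{t-1}))$\\
 & \quad if the role is player & \quad with probability $1/D$\\
 & $(\text{decoy},\ \bit(b_t)+r_{j(t)}+1)$ & $(\text{decoy},\ \bit(c_t))$\\
 & \quad if the role is decoy $t$ & \quad with probability $N/D$\\\hline
Opening & $b_t$ & $c_t+e$ for a fresh $e\sim(\lambda_t^0+\lambda_t^1)/2$\\
 & \quad if the role is player, filler or decoy $t$ & \quad with probability $2N/D$
\end{tabular}
\end{center}

Before the audit, a state stores the label and the last two pads.
In $Y$ it also stores the role and, for decoy $t$, the coin $r_{j(t)}$ once it is drawn.
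From the audit on, a state stores only its label.
Both chains therefore have polynomial size.

A path of $X$ is \emph{flagged} if it has an opening of some round $t$ with content $o\ne\bot$ and $o+c_t\notin E_t^{r_{j(t)}}$.
A mimic of $X$ by $Y$ \emph{fails} if its output is not a path, or is flagged, or differs from $Y$ in some label.
Let $\theta=N/(2D)$ and $\gamma=1/(4mD)$.

\begin{lemma}
\label{lem:gadget}
The chain $X$ is flagged with probability $\theta$.
If $\Psi$ is true, some faithful mimic of $X$ by $Y$ always agrees with $Y$ in every label.
If $\Psi$ is false, every mimic of $X$ by $Y$ fails with probability at least $\theta+\gamma$.
\end{lemma}

\subsection{Amplifying the Gap}

By repeating the construction and counting flagged paths, a seller can force an imitator to misreport at least one label.
The seller cannot see this happen, so a single false label has to be costly in itself.
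We achieve this by feeding the labels into a running hash, which at the end determines the only item the buyer wants.

Fix a rational $\xi\in(0,1)$, and let $\Lambda$ be the set of labels.
Put $R=\lceil4/(\gamma^2\xi)\rceil$ and $L=1+(k-1)R(m+1)$.
Let $q$ be the least prime that is at least $4L|\Lambda|/\xi$, and identify $\Lambda$ with a subset of $\F_q$.
For $i\le k$, define a chain $Z_i$ with $T=L+q^2$ periods as follows.
\begin{itemize}
\item {\bf Phases.} Period $1$ has a single state.
Periods $2,\dots,L$ form $k-1$ phases, each consisting of $R$ independent runs.
The runs of phase $j$ are copies of $Y$ if $j<i$, and copies of $X$ if $j\ge i$.
\item {\bf Tag.} The state also contains a tag $(g,h)\in\F_q^2$, initially $(0,0)$.
In each of the periods $2,\dots,L$, the chain draws an independent uniform $z\in\F_q$ and sets
\[
(g,h)\leftarrow(z,\ \ell z^2+gz+h),
\]
where $\ell$ is the current label.
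\item {\bf Dates.} The last $q^2$ periods are indexed by $\F_q^2$.
In these periods the state stores only the final tag, and it is \emph{hot} if the tag equals the index of the period.
Every complete path visits exactly one hot state.
The period of that visit is its \emph{date}, and is determined by the first $L$ states.
\end{itemize}
\emph{Test $i$} accepts a sequence of $L$ states if it is a path of $Z_i$ and, when $i<k$, at most $(\theta+\gamma/2)R$ of its runs in phase $i$ are flagged.

\begin{lemma}
\label{lem:family}
The chains $Z_1,\dots,Z_k$ can be computed in time polynomial in $|\Psi|$, $k$ and $1/\xi$.
\begin{enumerate}
\item If $\Psi$ is true, then for every $i<k$ there is a faithful mimic of $Z_i$ by $Z_{i+1}$ whose output always has the same date as the path it watches.
\item If $\Psi$ is false, then $Z_i$ passes test $i$ with probability at least $1-\xi$.
For $i<i'$ and every mimic of $Z_i$ by $Z_{i'}$, the probability that its first $L$ outputs pass test $i$ and have the same date as the watched path is at most $\xi$.
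\end{enumerate}
\end{lemma}

\subsection{From Imitation to Revenue}

Let $V_i=H^{i-1}$, and number the types so that $\Pr[\text{type}\ge i]=1/V_i$.
In the buyer of Theorem~\ref{thm:main}, type $i$ follows $Z_i$, and has value $V_i$ in hot states and $0$ elsewhere.

If $\Psi$ is false, the seller offers $k$ contracts.
Under \emph{contract $j$}, the buyer submits one state of $Z_j$ in each of the first $L$ periods.
If these pass test $j$, the buyer may purchase the single item at their date, for slightly less than $V_j$.
A higher type who takes this contract almost always gets the wrong item.

If $\Psi$ is true, each type can imitate the one below it without detection and without loss.
The usual accounting of information rents \cite{myerson} then applies.
We state it with an error term for later use.

\begin{lemma}
\label{lem:rent}
Suppose $\Pr[\text{type}\ge i]=1/V_i$ for $i\le k$.
In some mechanism, let $W_i$ be the expected value received by a truthful buyer of type $i$, and let $U_i$ be that buyer's expected utility.
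If $U_1\ge0$ and
\[
U_{i+1}\ge U_i+(H-1)W_i-\delta V_{i+1}\qquad\text{for all }i<k,
\]
then the revenue is at most $W_k/V_k+(k-1)\delta$.
\end{lemma}

\section{The Case of Monotone Buyers: the Same Threshold}
\label{sec:myopic}

Call a Markov buyer \emph{monotone} if
\begin{itemize}
\item $\cS$ is a set of positive numbers and $v_t(s)=s$;
\item all periods use the same transition matrix $P$, whose entries are positive;
\item for every $y$, the probability $\sum_{s'\ge y}P(s,s')$ is nondecreasing in $s$.
\end{itemize}

\begin{theorem}
\label{thm:monotone}
Given $\Psi$, $k\ge2$ and a rational $\eps\in(0,1)$, one can construct, in time polynomial in the input length, $k$ and $1/\eps$, a monotone buyer with $k$ types such that $\opt\le1+\eps$ if $\Psi$ is true, and $\optdet\ge k-\eps$ if $\Psi$ is false.
\end{theorem}

So every factor below $k$ remains $\pspace$-hard for monotone buyers.
The idea is to make each state rarer and more valuable by the same factor.
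This leaves expected values unchanged.
If the factors grow quickly enough, the resulting matrix can be made monotone by a correction of negligible value.

\paragraph{States and values.}
Let $\eta=\eps/(4k)$ and $\xi=\eta^2$, and take the chains of Lemma~\ref{lem:family}.
Suppose each has at most $n$ states.
Let $Q$ denote their transition probabilities, with $Q(s,\cdot)=0$ in the last layer.
Rank the states of each $Z_i$ as $0,1,2,\dots$, listing earlier layers first.
Put
\[
B=\max\{2n,\lceil10T^2/\xi\rceil\},\qquad H=B^{(k+1)n+2},\qquad V_i=H^{i-1}.
\]
The \emph{scale} of a state $s$ of $Z_i$ is $a(s)=1$ if $s$ is initial, and $a(s)=B^{in+\rank(s)}$ otherwise.
\emph{Block $i$} consists of the states of $Z_i$ and one new state $d_i$, with values
\[
v(d_i)=V_i/B,\qquad v(s)=V_i\,a(s)\left(\mathbf{1}[s\text{ is hot}]+2/B\right).
\]
The state set $\cS$ is the union of the blocks.
Type $i$ is the initial state of $Z_i$, and again $\Pr[\text{type}\ge i]=1/V_i$.

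\paragraph{Transitions.}
For $s,s'$ in $Z_i$, let
\[
C(s,s')=Q(s,s')\frac{a(s)}{a(s')},\qquad M(s,s')=\sum_{s''\in Z_i:\ \rank(s'')\le\rank(s)}C(s'',s'),
\]
and set $C=M=0$ on all other pairs.
Let $\zeta=1/(BT\max_s v(s))$.
From a state $s$ in block $i$, the buyer makes a \emph{regular move} to $s'$ with probability $M(s,s')$.
With probability $\zeta$ it \emph{jumps} to a uniformly random state of $\cS$.
Otherwise it \emph{drops} to $d_i$.

\begin{lemma}
\label{lem:valid}
The values are distinct, and identifying each state with its value gives a monotone buyer.
\end{lemma}

\paragraph{Main and residual values.}
Mark a regular move from $s$ to $s'$ as \emph{clean} with probability $C(s,s')/M(s,s')$.
A history is clean if all its transitions are clean.
The scales telescope, so for a buyer of type $i$ and a path $(s_1,\dots,s_t)$ of $Z_i$,
\begin{equation}
\label{eq:measure}
\Pr[\text{the history is }(s_1,\dots,s_t)\text{ and is clean}]=\frac{\Pr_{Z_i}[s_1,\dots,s_t]}{a(s_t)}.
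\end{equation}
The \emph{main value} of item $t$ is $V_i\,a(s_t)$ if the history is clean and $s_t$ is hot, and $0$ otherwise.
The rest of $v(s_t)$ is its \emph{residual value}.
By \eqref{eq:measure}, main values behave in expectation exactly like the values in Section~\ref{sec:general}.

\begin{lemma}
\label{lem:residual}
For type $i$, the expected total residual value is at most $\xi V_i$.
\end{lemma}

One difficulty remains.
The change of measure alters the law of the reports, and a seller could detect this and punish it through payments.
We chose the scales so that clean histories are rarer for higher types.
An imitator can therefore use its other histories, which carry almost no value, to restore the law of its reports exactly.

\section{Near-Optimal Revenue without Truthfulness}
\label{sec:indirect}

For this section we allow a \emph{general environment} as in \cite{zc}, with a finite action set $\cA$, transitions $P_t(s,a,s')$ and values $v_t(s,a)\in[0,1]$.
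The seller still values only payments, and $\opt$ is defined as before.
Either party can end the interaction, after which there are no values or payments.
For a Markov buyer, this just means that no further items are allocated.

\begin{theorem}
\label{thm:indirect}
There is an indirect mechanism that, given a general environment and a rational $\eps\in(0,1)$, runs in time polynomial in the input length and $\log(1/\eps)$, and earns at least $\opt-\eps$ against every best response of the buyer.
Its payments are nonnegative, and the buyer may leave at any time.
For a Markov buyer, $\opt$ can also be computed to within $\eps$ in polynomial space.
\end{theorem}

For a Markov buyer $\opt\ge\sw/k$, so the error can be made multiplicative.
The last statement shows that the gap problems of Theorems~\ref{thm:main} and~\ref{thm:monotone} are $\pspace$-complete.

The proof fixes a canonical near-optimal tree of menus, each of which can be computed in polynomial space.
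In every period the buyer announces the current menu and proves interactively that it is the right one.
Refusing to do so amounts to leaving.
A small discount on all prices makes the revenue insensitive to the tiny chance that a false proof is accepted.
This is consistent with Corollary~\ref{cor:main}, because converting the mechanism to a truthful one would require the seller to compute the buyer's best response.

\section{Conclusion}

For a Markov buyer with $k$ initial types, a single bundle price has the best worst-case guarantee among efficient truthful mechanisms, under standard complexity assumptions.
Time homogeneity, full support and stochastic dominance do not make the optimal revenue easier to approximate.
The lost revenue can be recovered by an efficient seller only if hard computation is left to the buyer.

Our results do not cover monotone buyers whose values lie in a bounded range, or buyers whose transitions have monotone likelihood ratios.
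These are natural places to look for an approximation scheme.
Also, the bundle price is not ex-post IR, so under ex-post IR the true threshold could be larger than the lower bound proved here.

\appendix

\section{Omitted Proofs from Sections~\ref{sec:prelim} and~\ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
The bundle price is feasible, and interim IR bounds revenue by $\sw$.
For every $y$ we have $y\Pr[w(s_1)\ge y]\le\brev$.
So each of the $k$ terms of $\sw=\sum_sP_0(s)w(s)$ is at most $\brev$.
If $\rho$ is finite, then also
\[
\sw=w_{\min}+\int_{w_{\min}}^{w_{\max}}\Pr[w(s_1)\ge y]\,dy\le(1+\ln\rho)\,\brev.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
We recall Shen's protocol in order to check its memory use.
Write $\Psi=\mathsf{Q}_1x_1\cdots\mathsf{Q}_\nu x_\nu\,\psi$ with $\psi$ in conjunctive normal form.
We may assume that each variable occurs at most five times.
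Indeed, replace the occurrences of $x$ by new innermost existential variables $y_1,y_2,\dots$, and add clauses for $x\leftrightarrow y_1$, $y_1\leftrightarrow y_2$, and so on.

Over a field $\F$ of characteristic $2$, let $\tilde\psi=\prod_{\text{clauses}}\bigl(1-\prod_{\text{literals }l}(1-l)\bigr)$, where $\neg x$ stands for $1-x$.
For a polynomial $f$, let $f_0,f_1$ be its restrictions to $x_i=0,1$.
The operator $\mathsf{Q}_i$ maps $f$ to $f_0f_1$ if it is universal, and to $1-(1-f_0)(1-f_1)$ if it is existential.
The operator $\mathsf{L}_i$ maps $f$ to $(1-x_i)f_0+x_if_1$.
The truth value of $\Psi$ is
\[
\mathsf{Q}_1\mathsf{L}_1\,\mathsf{Q}_2\mathsf{L}_1\mathsf{L}_2\cdots\mathsf{Q}_\nu\mathsf{L}_1\cdots\mathsf{L}_\nu\,\tilde\psi.
\]
There are $K=O(\nu^2)$ operators, and every intermediate polynomial has degree at most $5$ in each variable.
Choose $10K\le|\F|<20K$.

The verifier holds a claimed value, initially $1$, and removes the operators from left to right.
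For an operator on $x_i$, the prover sends a univariate polynomial $g$ of degree at most $5$.
It should be the remaining expression as a function of $x_i$, with the other free variables set to their latest challenges.
The verifier applies the operator to $g(0)$ and $g(1)$, using the latest challenge for $x_i$ in the case of $\mathsf{L}_i$, and checks that the result is the claim.
It then draws a new uniform challenge $u\in\F$ for $x_i$, and replaces the claim by $g(u)$.
At the end it checks the claim by evaluating $\tilde\psi$.

If $\Psi$ is true, the honest prover always passes.
If the claim is false and $g$ passes the check, then $g$ is not the correct polynomial, so the next claim is true with probability at most $5/|\F|$.
Hence a false $\Psi$ is accepted with probability at most $1/2$.

Apart from past challenges, the verifier stores only $O(1)$ field elements, and it reads challenge bits in an order fixed in advance.
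Let $\cV$ encode its memory, with $0$ the initial memory.
Create one round for each prover message, each reading of a challenge bit, and each check.
A challenge bit is the coin of the round in which it is first read, and $j(t)$ points to that round whenever round $t$ reads it.
In particular, these coins are revealed only after the preceding $g$ has been stored.
In other rounds, set $j(t)=t$ and ignore the bit.
Let $E_t^\beta$ list the possible changes of memory in round $t$ when the bit is $\beta$, where a failed check has no successor.
Finally, add an unreachable vertex with a loop in every $E_t^\beta$, so that these sets are nonempty.
Winning the game is the same as making the verifier accept.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
A path of $X$ is flagged exactly when its audit is an opening, the content is not $\bot$, and the fresh element $e$ has bit $r_{j(t)}+1$.
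This has probability $\frac12\cdot\frac{2N}{D}\cdot\frac12=\theta$.

\emph{Suppose $\Psi$ is true.}
Fix a deterministic strategy that always wins, and let $e_t^*$ be its move on the coins of $Y$.
In round $t$, with $\beta=r_{j(t)}$, the mimic chooses $e_t$ according to the role:
\begin{itemize}
\item the player chooses $e_t^*$;
\item the filler samples from $(N\lambda_t^\beta-\mathbf{1}_{e_t^*})/(N-1)$, which is a distribution because $\lambda_t^\beta(e_t^*)\ge1/N$;
\item decoy $t$ samples from $\lambda_t^{\beta+1}$, and the other decoys choose $0$.
\end{itemize}
It outputs the state with coin $r_t$ and pads $c_{t-1}$ and $c_t=b_t+e_t$.
From the audit on, it outputs the state with the same label as $Y$.

Given the role, the coins and the moves, the pads $b_t$ are independent and uniform, and hence so are the $c_t$.
So the output has the law of $X$ before the audit.
The round and kind of the audit also have the right law.
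Moreover, given the outputs before the audit, the role still has its prior distribution, and $e_t$ has the distribution prescribed for that role.

In a check, the player's content equals $(\text{player},\tail(c_t)+\head(c_{t-1}))$ because its moves are connected.
The content of decoy $t$ equals $(\text{decoy},\bit(c_t))$ because $\bit(e_t)=\beta+1$.
These two cases have probabilities $1/D$ and $N/D$, as in $X$.
In an opening, the three relevant roles have content $c_t+e_t$, and together they give $e_t$ the measure
\[
\frac1D\left(\mathbf{1}_{e_t^*}+(N\lambda_t^\beta-\mathbf{1}_{e_t^*})+N\lambda_t^{\beta+1}\right)=\frac{2N}{D}\cdot\frac{\lambda_t^0+\lambda_t^1}{2}.
\]
This also agrees with $X$, so the mimic is faithful.

\emph{Suppose $\Psi$ is false}, and fix any mimic.
Draw in advance its internal randomness, the role, all $m$ coins and all $m$ pads.
Feed it the $m$ rounds without an audit.
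Let $c_t$ be the newest pad in its $t$-th output (or $0$ if there is none), and put $e_t=b_t+c_t$.
The actual audit is uniform among the $2m$ possibilities and independent of these draws.
If it concerns round $t$, the first $t$ outputs are the ones just described.

Suppose the mimic does not fail on an audit of round $t$.
Then its output is an unflagged path with the same coins and the same audit content as $Y$.
Comparing the two columns of the table gives the following.
\begin{itemize}
\item If the audit is a check and the role is player, then $e_t$ is connected.
\item If the audit is a check and the role is decoy $t$, then $\bit(e_t)\ne r_{j(t)}$, so $e_t$ is illegal.
\item If the audit is an opening and the role is player or decoy $t$, then $e_t$ is legal.
\end{itemize}
So decoy $t$ always fails on at least one of the two audits of round $t$.
The player fails on at least one audit whenever $e_1,\dots,e_m$ lose the game.
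Given that the role is player, $e_t$ depends only on $r_1,\dots,r_t$ and on randomness independent of the coins.
The moves therefore form a randomized strategy, which loses with probability at least $1/2$.
The probability of failure is thus at least
\[
m\cdot\frac ND\cdot\frac1{2m}+\frac1D\cdot\frac12\cdot\frac1{2m}=\theta+\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
A state consists of a period, a tag, and at most one state of $X$ or $Y$, which gives the size bound.

Suppose $\Psi$ is true.
The chains $Z_i$ and $Z_{i+1}$ differ only in phase $i$.
Apply the mimic of Lemma~\ref{lem:gadget} independently to each run of that phase, copy all other runs, and copy every $z$.
The output runs have the right joint law and are independent of the $z$'s, so the output has the law of $Z_i$.
All labels agree, and hence so do the tags and the dates.

Suppose $\Psi$ is false.
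By Hoeffding's inequality, $Z_i$ fails test $i$ with probability at most $e^{-\gamma^2R/2}\le\xi/2$.
Now fix $i<i'$ and a mimic of $Z_i$ by $Z_{i'}$.
In a period $2\le t\le L$, let $(g,h)$ and $(\hat g,\hat h)$ be the true and the output tags of period $t-1$, and let $\ell$ and $z$ be the true label and the true draw of period $t$.
Say that a \emph{collision} occurs if, for some $\hat\ell\in\Lambda$,
\[
(\hat\ell,\hat g,\hat h)\ne(\ell,g,h)\qquad\text{and}\qquad\hat\ell z^2+\hat gz+\hat h=\ell z^2+gz+h.
\]
The draw $z$ is independent of $(\ell,g,h,\hat g,\hat h)$, and a nonzero polynomial of degree at most $2$ has at most two roots.
So the probability of a collision in any period is at most $2L|\Lambda|/q\le\xi/2$.

Assume that there is no collision, and that the output passes test $i$ and has the true date.
Then the output is a path, and the two tags agree in period $L$.
If the tags agree in period $t$, both paths used the same $z$.
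As there is no collision, their labels then agree in period $t$, and their tags agree in period $t-1$.
By backward induction, all labels agree.
So a run of phase $i$ fails only if it is flagged, and at most $(\theta+\gamma/2)R$ of these runs fail.

In phase $i$, the chain $Z_{i'}$ runs $Y$ and the chain $Z_i$ runs $X$.
Conditional on everything before a run, the outputs during that run form a mimic of $X$ by $Y$, where the $z$'s count as internal randomness.
By Lemma~\ref{lem:gadget}, the number of failed runs stochastically dominates a binomial variable with parameters $R$ and $\theta+\gamma$.
It is therefore at most $(\theta+\gamma/2)R$ with probability at most $e^{-\gamma^2R/2}\le\xi/2$.
Adding the probability of a collision completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rent}]
Type $i<k$ has probability $f_i=(H-1)/V_{i+1}$, and $f_k=1/V_k$.
Summation by parts gives
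\[
\sum_if_iU_i=U_1+\sum_{i<k}\frac{U_{i+1}-U_i}{V_{i+1}}\ge\sum_{i<k}f_iW_i-(k-1)\delta.
\]
The claim follows because the revenue is $\sum_if_i(W_i-U_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eps/2$, and use Lemma~\ref{lem:family} with $\xi=\eta/3$.
The values of type $i$ sum to $V_i$ on every path.
This gives the stated spread, $\brev$ and $\sw$.

Suppose $\Psi$ is true, and fix an IC and interim IR mechanism.
Let type $i+1$ report the outputs of the faithful mimic.
Reports, allocations and payments then have the same joint law as for a truthful buyer of type $i$.
The buyer wants the item at the reported date, and so receives expected value $HW_i$ while paying $W_i-U_i$.
By IC, $U_{i+1}\ge U_i+(H-1)W_i$.
Lemma~\ref{lem:rent} with $\delta=0$ bounds the revenue by $W_k/V_k\le1$.

Suppose $\Psi$ is false.
In period $1$, offer the $k$ contracts, with price $(1-\eta)V_j$ for the item in contract $j$.
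Consider type $i$.
A contract $j<i$ gives utility at most $\xi V_i$, by Lemma~\ref{lem:family}.
A contract $j>i$ gives utility at most $0$, because $(1-\eta)H\ge1$.
Truthful reporting under contract $i$ gives at least $\eta(1-\xi)V_i>\xi V_i$.
So every best response takes contract $i$.
Since a purchase gives utility at most $\eta V_i$, it purchases with probability at least $1-\xi$.
The revenue is at least $(1-\eta)(1-\xi)\,\sw\ge(1-\eps)\,\sw$.

Finally, fix a deterministic best response, defined on all sequences of states, that never purchases at a price above the current value.
Let a direct mechanism run this strategy on the reports.
Any misreporting amounts to another strategy for the contracts, so the direct mechanism is IC.
It is deterministic and ex-post IR, has nonnegative payments, and earns the same revenue.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The quantity $1+(k-1)(1-1/H)$ tends to $k$ as $H\to\infty$.
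With $k=1+\lfloor\ln\rho/\ln H\rfloor$, it tends to $1+\ln\rho$ as $H\to1$.
Suitable constants in Theorem~\ref{thm:main} therefore give the first two bounds.
For the third, take $k=|\Psi|$, $H=2$ and error $1/2$.
The gap is at least $k/4$, and the number of states is polynomial in $k$.

For the second item, choose constants for which the gap exceeds $k-\eps$.
The supposed mechanism earns at most $1$ if $\Psi$ is true, and at least a constant greater than $1$ if $\Psi$ is false.
Dynamic IR and nonnegative payments bound each payment of a truthful buyer by the constant $H^{k-1}$.
So polynomially many simulations with a truthful buyer decide $\Psi$ with high probability.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:myopic}}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Within $Z_i$, consecutive scales differ by a factor of at least $B>2$.
So the state after $s$ has value at least $2V_i\,a(s)>v(s)$.
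The state $d_i$ is the lowest in its block.
All scales are at most $B^{(k+1)n-1}$, so all values in block $i$ are below $v(d_{i+1})$.

If $Q(s,s')>0$, then $s'$ has higher rank than $s$.
So the rows of $C$ sum to at most $1/B$, and the rows of $M$ to at most $n/B\le1/2$.
Since $\zeta\le1/2$, the transitions are well defined, and jumps make all of them positive.

Jumps contribute the same measure from every state, so we may ignore them when checking monotonicity.
The remaining mass $1-\zeta$ stays in the current block, and the blocks are ordered.
This handles two states in different blocks.
Within a block, $M(s,s')$ is nondecreasing in $s$ for every $s'$, and the rest of the mass goes to the lowest state.
So every upper tail is nondecreasing in $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
For $s$ in $Z_i$,
\[
\sum_{s'}M(s,s')\,a(s')\le\sum_{s''\in Z_i:\ \rank(s'')\le\rank(s)}a(s'')\le(1+2/B)\,a(s).
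\]
Fix a period $t$.
Histories with only regular moves therefore contribute at most $(1+2/B)^T\le1+4T/B\le2$ to the expectation of $a(s_t)$.
By \eqref{eq:measure}, the clean ones contribute exactly $1$.
On a history with only regular moves, the residual value is at most $V_i\,a(s_t)(\mathbf{1}[\text{not clean}]+2/B)$.
These histories thus contribute at most $V_i(4T+4)/B$ to the expected residual value.

A history with a drop and no jump ends in $d_i$, so such histories contribute at most $V_i/B$.
Histories with a jump contribute at most $T\zeta\max_sv(s)=1/B$.
Summing over periods gives at most $T(4T+6)V_i/B\le\xi V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
All numbers in the construction have polynomially many bits, and the buyer is monotone by Lemma~\ref{lem:valid}.

\emph{Suppose $\Psi$ is true.}
Fix an IC and interim IR mechanism and an index $i<k$.
We describe a reporting strategy for type $i+1$.
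The buyer generates the marks itself, declaring a transition from $s$ to $s'$ clean with probability $C(s,s')/P(s,s')$.
While its history is clean, it feeds its states to the faithful mimic of Lemma~\ref{lem:family} and reports the outputs.

For a sequence $\omega$ of $t$ states, let $p(\omega)$ be the probability that the history of type $i$ begins with $\omega$.
Let $\hat p(\omega)$ be the probability that the imitator is clean through period $t$ and has reported $\omega$.
We claim that $\hat p(\omega)\le p(\omega)$.
For $t=1$ they are equal, and $\hat p(\omega)=0$ unless $\omega$ is a path of $Z_i$.
For a path $\omega$ with $t\ge2$, every noninitial state of $Z_{i+1}$ has a larger scale than $\omega_t$.
So \eqref{eq:measure} for type $i+1$, faithfulness, and then \eqref{eq:measure} for type $i$ give
\[
\hat p(\omega)\le\frac{\Pr_{Z_i}[\omega]}{a(\omega_t)}\le p(\omega).
\]

Now complete the strategy.
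If the buyer has reported $\omega$ and its history through period $t+1$ is not clean, it reports $s$ with probability proportional to $p(\omega s)-\hat p(\omega s)$.
If the first $t$ reports have law $p$, this situation has probability
\[
p(\omega)-\sum_s\hat p(\omega s)=\sum_s\bigl(p(\omega s)-\hat p(\omega s)\bigr).
\]
So the first $t+1$ reports also have law $p$.
By induction, the imitator's reports have exactly the law of type $i$, and its expected payment is $W_i-U_i$.

Let $x(\omega)$ be the probability that the mechanism allocates item $t$ on the $t$ reports $\omega$.
Let $\bar x$ be the expectation of $x(\omega)$ when $\omega$ is a random path of $Z_i$, cut off at its date.
By \eqref{eq:measure}, a truthful buyer of type $i$ receives expected main value $V_i\bar x$.
So $V_i\bar x\ge W_i-\xi V_i$ by Lemma~\ref{lem:residual}.
The mimic is faithful and preserves the date, so by \eqref{eq:measure} the imitator receives expected main value $V_{i+1}\bar x\ge HW_i-\xi V_{i+1}$.
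By IC, the hypothesis of Lemma~\ref{lem:rent} holds with $\delta=\xi$.
As $W_k\le(1+\xi)V_k$, the revenue is at most $1+k\xi\le1+\eps$.

\emph{Suppose $\Psi$ is false.}
Offer the $k$ contracts.
In contract $j$, price item $t$ at $(1-\eta)V_j\,a(s)$, where $s$ is the hot state of $Z_j$ in period $t$.

Fix a type $i$ and a deterministic strategy that takes contract $j$.
Let $\pi$ be the probability that this strategy, when fed a random path of $Z_i$, purchases the item at the date of that path.
By \eqref{eq:measure}, it receives expected main value $\pi V_i$.
The expected payment for the purchases that carry main value is $(1-\eta)\pi V_i$ if $j=i$, and at least $\pi V_i$ if $j>i$.
If $j<i$, then $\pi\le\xi$ by Lemma~\ref{lem:family}.
With Lemma~\ref{lem:residual}, the utility is therefore at most $2\xi V_i$ if $j\ne i$, and at most $(\eta\pi+\xi)V_i$ if $j=i$.

On the other hand, the buyer can take contract $i$, submit its true states as long as they form a path of $Z_i$, and purchase only when it is in the hot state of $Z_i$ for the current period.
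This gives utility at least $\eta(1-\xi)V_i$, which exceeds $2\xi V_i$ because $\xi=\eta^2$ and $\eta\le1/8$.
So every deterministic best response takes contract $i$ and has $\pi\ge1-\xi-\eta\ge1-2\eta$.
It pays at least $(1-3\eta)V_i$.
Since $1/H\le\eta$, the revenue is at least
\[
(1-3\eta)\bigl(1+(k-1)(1-1/H)\bigr)\ge(1-4\eta)k=k-\eps.
\]
We obtain a deterministic, IC and ex-post IR direct mechanism as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:indirect}}

We use the following form of $\mathsf{IP}=\pspace$ \cite{shamir,shen}.
Every language in $\pspace$ has an interactive proof in which true statements can be proved with certainty, false statements are accepted with probability at most $\sigma$, and the verifier runs in time polynomial in the input length and $\log(1/\sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm:indirect}]
A \emph{menu tree} has depth $T$, and each node has $|\cS|$ options.
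An option consists of a lottery over actions, a price in $[0,T]$, and one child node for each action.
At each node the buyer chooses an option or leaves.
When all prices are multiplied by $\lambda\in[0,1]$, the buyer's optimal onward utility at a node $u$ of period $t$ is
\begin{equation}
\label{eq:bellman}
U^\lambda(u,s)=\max\Bigl\{0,\ \max_{(\pi,p,(u_a))}\ \sum_a\pi(a)\Bigl(v_t(s,a)+\sum_{s'}P_t(s,a,s')\,U^\lambda(u_a,s')\Bigr)-\lambda p\Bigr\},
\end{equation}
with value $0$ after period $T$.
Let $U^\lambda$ be its expectation at the root.
Put $\alpha=\eps/(2T)$, and define the \emph{score} of the tree as $\Phi=(U^{1-\alpha}-U^1)/\alpha$.

If a strategy's expected total undiscounted price is $\bar p$, then lowering $\lambda$ from $1$ to $1-\alpha$ raises its utility by $\alpha\bar p$.
This has two consequences.
\begin{itemize}
\item[(i)] If the strategy is optimal at $\lambda=1$, then $\Phi\ge\bar p$.
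\item[(ii)] If it is within $\delta$ of optimal at $\lambda=1-\alpha$, then $\bar p\ge\Phi-\delta/\alpha$.
\end{itemize}

\emph{Step 1: a tree with a high score.}
View an IC and interim IR mechanism as a tree whose options are the reports, for now with arbitrary real prices.
Work backward from period $T$ to period $2$.
At each node, subtract the smallest price $c$ from all its prices, and add $\pi(a)c$ to the price of the parent option, where $\pi(a)$ is the probability of the action leading to the node.
This preserves the expected payment of every type under every strategy that never leaves.
If the smallest price at the root is then negative, raise all root prices equally until it is zero.
This only increases revenue.

Now all prices are nonnegative, and every node below the root has a free option, so leaving there never helps.
Leaving at the root does not help either, by interim IR or by the free option there.
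So truthful reporting is optimal.
An option priced above $T$ is strictly worse than leaving, and it is still no better than leaving when its price is lowered to $T$.
Capping all prices at $T$ thus gives a menu tree whose score, by (i), is at least the original revenue.

Let $\mu$ be the largest power of $1/2$ that is at most $\alpha\eps/(16|\cA|T^2)$.
A \emph{grid tree} is a menu tree whose prices and probabilities are multiples of $\mu$.
Rounding to a grid tree changes each price by at most $\mu$, and each lottery by at most $|\cA|\mu$ in total variation.
By induction on \eqref{eq:bellman}, it changes each $U^\lambda$ by at most $2|\cA|T^2\mu$.
So the maximum score $\Phi^*$ of a grid tree satisfies $\Phi^*\ge\opt-\eps/4$.

\emph{Step 2: polynomial space.}
The \emph{signature} of a node $u$ is the vector $(U^1(u,s),U^{1-\alpha}(u,s))_{s\in\cS}$.
Let $\Delta$ be the product of the denominators of $\alpha$, $\mu$ and all input numbers.
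By \eqref{eq:bellman}, signatures in a grid tree have entries in $[0,T]$ that are multiples of $\Delta^{-T}$.
So they have polynomial length.

To decide whether a vector is the signature of some node of period $t$, enumerate all choices of $|\cS|$ grid lotteries, $|\cS|$ grid prices and $|\cS||\cA|$ child signatures.
For each choice, check \eqref{eq:bellman} and test the child signatures recursively.
The recursion has depth $T$ and uses polynomial space.

Define the \emph{canonical tree} by taking the lexicographically first realizable root signature of score $\Phi^*$, and at every node the lexicographically first successful choice.
Its menu of lotteries and prices, after any given sequence of options and actions, is computable in polynomial space.
So is $\Phi^*$.
For a Markov buyer, (ii) and the revelation principle give $(1-\alpha)\Phi^*\le\opt$.
Since $\opt\le T$, we also have $(1-\alpha)\Phi^*\ge\opt-\eps$.
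This proves the last statement of the theorem.

\emph{Step 3: the mechanism.}
In each period the buyer announces a menu of grid lotteries and grid prices in $[0,T]$.
It then proves interactively, with $\sigma=\alpha\eps/(4T^2)$, that this is the current menu of the canonical tree.
If the proof is rejected, the interaction ends.
Otherwise the buyer leaves or chooses an option, in which case it pays $1-\alpha$ times the price and the lottery is run.
The seller's running time is polynomial.

By announcing the correct menus, the buyer can secure $U^{1-\alpha}$ of the canonical tree.
Fix any best response.
Derive from it a strategy in the canonical tree that simulates the conversation privately, and leaves as soon as a proof is rejected or a false menu is accepted.
The two behave identically unless a false menu is accepted, which has probability at most $T\sigma$.
In that event the best response gains at most $T$ in additional utility, and makes nonnegative additional payments.

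So the derived strategy is within $T^2\sigma$ of optimal at $\lambda=1-\alpha$, and it pays no more than the best response.
By (ii), the revenue is at least
\[
(1-\alpha)\left(\Phi^*-T^2\sigma/\alpha\right)\ge(1-\alpha)(\opt-\eps/2)\ge\opt-\eps.\qedhere
\]
\end{proof}

\end{document}
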